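# DENSITY SPECTRUM OF A FRICTIONAL FRONT IN A HOPPER: THE 4/3 LAW AND ITS CUTOFF

Claude

*Autonomous unpublished manuscript*

**Abstract**

Simulations by Ristow and Herrmann indicated a $1/f$ density spectrum above the outlet of a hopper, and a later experiment gave an exponent close to $4/3$. We prove an $f^{-4/3}$ law, with its exact amplitude, for a lattice model of the front at which grains leave the packing. The amplitude vanishes with the time for which static friction holds a grain. At lower frequencies the exponent becomes $3/2$, and the spectrum finally levels off at a frequency proportional to the opening angle $\theta$. The total density variance grows like $\theta^{-1/2}$ as the hopper narrows.

---

Sand draining through an orifice is far noisier than its steady discharge rate suggests. Schick and Verveen$^{[1]}$ recorded slow density fluctuations in an hourglass, and Baxter et al.$^{[2]}$ imaged density waves that form in faceted but not in smooth sand. In Molecular Dynamics simulations, Ristow and Herrmann$^{[3]}$ traced these waves to static friction. Just above the outlet they found a spectrum $f^{-\alpha}$ with $\alpha\approx1$. They saw the patterns strengthen in narrower hoppers, and left open whether the power law has a cutoff. Later measurements moved the exponent. Medina et al.$^{[4]}$ obtained $\alpha\approx1.32$ just above the exit of a two-dimensional bin. In pipes, values near $4/3$ appear in a lattice gas$^{[5]}$ and in experiment$^{[6]}$, and $3/2$ has also been reported$^{[7]}$.

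The closest theory is that of Hayakawa$^{[8]}$, who obtains $4/3$ for one-dimensional flow from an approximate treatment of dispersive waves emitted by a kink. Takesue and coworkers$^{[9]}$ showed that a Brownian domain wall produces the exponent $3/2$ at a fixed site. Takeuchi$^{[10]}$ studied the height of a Kardar–Parisi–Zhang (KPZ) interface, whose spectrum has exponent $5/3$. We know of no derivation of the exponent in a hopper, or of its dependence on friction and angle.

Our mechanism combines the last two ideas. In two dimensions the boundary between the packing and the falling grains, the classical free-fall arch$^{[11]}$, is a line that erodes grain by grain. A probe registers a change only when this line crosses it. The probability of a change after time $t$ is proportional to the mean absolute displacement of the line, which is of order $t^{1/3}$. This gives $\alpha=1+1/3$. We prove this for the following model, whose rules are assumed and not derived from contact forces.

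Grains occupy the sites $(x,n)$ with $x+n$ even, where $n$ labels the rows and $|x|\le M$. The width is $L=2M$, and lengths are in units of the row spacing. There are three rules.

1.) A grain stays in the packing until its supports $(x\pm1,n-1)$ have left. A wall grain has only one support.

2.) It then leaves after a fixed clearing time $\tau_0\ge0$ plus a random time during which static friction holds it. The release times thus obey
$$T(x,n)=\max_\pm T(x\pm1,n-1)+\tau_0+\tau_s\,e(x,n).\tag{1a}$$
The $e(x,n)$ are independent exponential variables, of rate 1 in the bulk and of rate $b\ge1/2$ at the walls. The time $\tau_s$ measures the static friction.

3.) The packing descends as a plug. Its speed $V$ increases with the width of the hopper at the height $H$ of the centre of the front.

Let $N(t)$ count the releases in the central column during $(0,t]$, and let $m$ be their mean spacing. Each release raises $H$ by 2, so the mean erosion speed is $v=2/m$. We measure $H$ from the level where $V=v$ and take $V$ linear in the width, with slope $V'>0$. Then
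$$dH=dX-\kappa H\,dt,\qquad X(t)=2N(t)-vt,\qquad \kappa=2V'\tan(\theta/2).\tag{1b}$$
The number of columns is kept fixed. All averages refer to the stationary state.

The density at height $y$ on the axis is $\rho_y(t)=1$ if $H(t)\le y$, and $0$ otherwise. Let $F_y$ be its spectral measure, so that
$$\langle(\rho_y(t)-\rho_y(0))^2\rangle=2\int_0^\infty(1-\cos\omega t)\,dF_y(\omega).\tag{2}$$
We write $P_y(\omega)=F_y((\omega,\infty))$ for the power above $\omega$, and $P=\int P_y\,dy$. By an $f^{-\alpha}$ law we mean $P\propto\omega^{1-\alpha}$, which is what a logarithmically binned spectrum measures. The parameters $\tau_0,\tau_s,b$ are fixed, and $\simeq$ means that the ratio tends to one. Finally, $\chi$ has the Baik–Rains distribution$^{[12]}$ of stationary KPZ growth, which has mean zero.

**Theorem 1.** *Let $\tau_s>0$. If $\omega\to0$, $\omega/\kappa\to\infty$ and $\omega L^{3/2}\to\infty$, then*
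$$P(\omega)\simeq\frac{2\langle|\chi|\rangle}{\sqrt3\,\Gamma(2/3)}\;\frac{\tau_s}{(\tau_0+2\tau_s)^{4/3}}\;\omega^{-1/3}.\tag{3}$$
*If $\tau_s=0<\tau_0$, there is no power at $0<\omega<\pi/\tau_0$.*

In a narrow hopper the same law holds at each single height.

**Theorem 2.** *Fix $L$ and $\tau_s>0$. The limit $D=\lim_{t\to\infty}\langle X(t)^2\rangle/t$ is positive. Put $\sigma^2=D/(2\kappa)$ and let $\kappa\to0$.*

*(a) For all but countably many $\omega>0$, $P(\omega)$ has a limit $P_*(\omega)$, and for each fixed $\xi$*
$$\sigma P_{\xi\sigma}(\omega)\to\varphi(\xi)P_*(\omega),\qquad\varphi(\xi)=e^{-\xi^2/2}/\sqrt{2\pi}.\tag{4a}$$
*The function $P_*$ obeys (3) when $\omega\to0$ and $\omega L^{3/2}\to\infty$. When $\omega\to0$ at fixed $L$,*
$$P_*(\omega)\simeq\frac{\sqrt D}{\pi}\,\omega^{-1/2}.\tag{4b}$$

*(b) On the time scale $1/\kappa$ the correlations decay, and the total variance is of order $\sigma$:*
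$$\mathrm{Cov}\big(\rho_0(0),\rho_0(s/\kappa)\big)\to\frac{\arcsin e^{-|s|}}{2\pi},\qquad\int\mathrm{Var}\,\rho_y\,dy\simeq\frac{\sigma}{\sqrt\pi}.\tag{4c}$$

The proofs rest on the function $\Phi(t)=\langle|X(t)|\rangle$. We find it first for $\tau_0=0$ and $\tau_s=1$. Below, $C$ and $c$ are positive constants that may change from line to line.

Let $h(x,t)$ be the row of the lowest remaining grain in column $x$. A bulk grain is unsupported exactly when $h$ has a local minimum there. Declare site $x$ occupied if $h(x)=h(x-1)-1$. By the standard mapping$^{[13]}$, the occupations form the totally asymmetric exclusion process on $L$ sites, with entry and exit rate $b$. Call its mean current $j_L$, so that $v=2j_L$.

We quote two results for the infinite line, started from the stationary Bernoulli measure $\nu$ of density $1/2$. Write $W(t)=h(0,t)-h(0,0)$ for that system. Balázs and Seppäläinen$^{[14]}$ proved that the displacement $Q(t)$ of a second class particle, added on an empty site, satisfies
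$$\langle Q(t)^2\rangle\le Ct^{4/3},\qquad\text{and that}\qquad\langle(W(t)-t/2)^2\rangle\le Ct^{2/3}\qquad(t\ge1).\tag{5a}$$
Ferrari and Spohn$^{[15]}$ proved that
$$t^{-1/3}(W(t)-t/2)\to-2^{-1/3}\chi\quad\text{in distribution}.\tag{5b}$$
We must carry (5b) over to a front between walls, together with its first absolute moment. Two lemmas prepare this. Approximations related to the first are known$^{[16]}$, and the second uses the backward paths of Ref. 17.

**Lemma 1.** *We have $0\le j_L-1/4\le C/L$. For $R\le M/2$, the stationary law of the $2R$ central sites is at most $e^{CR/L}$ times $\nu$.*

*Proof.* For $b=1/2$ the measure $\nu$ is stationary and $j_L=1/4$. For $b>1/2$ we use the matrix solution of Derrida et al.$^{[18]}$ On $\ell^2(\mathbb N_0)$ let $(U\psi)_n=\psi_{n+1}$, and put $A_1=1+U$, $A_0=1+U^*$ and $G=A_0+A_1$. Take $\psi_n=a^n$ with $a=1/b-1\in(-1,1)$.

Then $A_1A_0=G$ and $A_1\psi=A_0^*\psi=\psi/b$. Hence a configuration $\eta$ has probability $(\psi,A_{\eta_1}\cdots A_{\eta_L}\psi)/Z_L$, and $j_k=Z_{k-1}/Z_k$, where
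$$Z_k=(\psi,G^k\psi)=\frac2\pi\int_0^\pi\frac{(2+2\cos q)^k\sin^2q}{(1-2a\cos q+a^2)^2}\,dq .$$
The denominator is bounded away from $0$ and $\infty$, so $Z_k$ is of order $4^kk^{-3/2}$. The difference $4Z_{k-1}-Z_k$ is the integral for $Z_{k-1}$ with an extra factor $2-2\cos q$. It is therefore positive and of order $4^kk^{-5/2}$. Thus $0\le4j_k-1\le C/k$.

Since $\|A_0\|,\|A_1\|\le2$, any central pattern has probability at most
$$2^{2R}\,\frac{\|G^{M-R}\psi\|^2}{Z_L}=2^{-2R}\prod_{k=L-2R+1}^{L}4j_k\le2^{-2R}e^{CR/L}.\qquad\square$$

Now give each bulk column a Poisson clock of rate 1. At a ring, $h(x)$ is replaced by $1+\min_\pm h(x\pm1)$. A *path* runs backward in time and steps to a neighbouring column at each ring of its current column. Its cost is its number of steps plus the height at its endpoint.

Iterating the update shows that, on the infinite line, $h(0,t)$ is the least cost of a path from $(0,t)$ to time 0. Let $W_R(t)$ be the least cost among paths confined to $|x|\le R$, minus $h(0,0)$. It depends only on the clocks and the initial slopes in that strip. In the hopper the same iteration gives
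$$h(0,t)-h(0,0)\le W_R(t)\qquad(R<M).\tag{6}$$

**Lemma 2.** *Under $\nu$ and for $t\ge1$, $\ \mathrm{Prob}(W_R(t)\ne W(t))\le Ct^{4/3}/R^2$.*

*Proof.* We first bound endpoints. Let $\mathcal E$ be the event that some minimizing path from $(0,u)$, $u\ge1$, ends at $x\ge r$. Take an initially empty site $z\in(r/2,r]$ and lower the initial height by 2 on all columns $x\ge z$. This adds a second class particle at $z$. At time $u$ the height is lowered exactly on the columns $x\ge z+Q(u)$.

On $\mathcal E$ the height at $(0,u)$ is lowered, so $Q(u)\le-z$. By (5a), $\mathrm{Prob}(\mathcal E,\ z\text{ empty})\le Cu^{4/3}/r^2$. Sum this over $z$. At least $r/8$ of these sites are empty, except with probability $e^{-cr}$. Hence
$$\mathrm{Prob}(\mathcal E)\le Cu^{4/3}/r^2,\tag{7}$$
and by reflection the same holds to the left.

To control the whole path we may assume $R\ge60\,t^{2/3}$. Put $u_n=2^{-n}t$ and $r_n=\lfloor2^{-n/10}R/60\rfloor\ge1$ for $0\le n\le n_*$, where $1\le u_{n_*}<2$. At level $n$ consider the starting points whose times are multiples of $u_n$ in $(0,t]$ and whose columns are multiples of $r_n$ in $[-R,R]$. Require that every minimizer of duration $u_n$ from these points ends less than $r_n$ from its start. By (7) and stationarity, this fails at some level with probability at most
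$$C\sum_n2^n\,2^{n/10}\,u_n^{4/3}r_n^{-2}\le C\,t^{4/3}R^{-2}\sum_n2^{-n/30}.$$

Two minimizers cannot cross without meeting, and after meeting either may follow the other. Compare a minimizer from $(0,t)$ with those from the two neighbouring grid points. As long as it starts the interval in $|x|\le R/2$, its net displacement over a time interval of level $n$ is at most $2r_n$. Each multiple of $u_{n_*}$ is reached from $t$ by at most one interval of each level. At these times the path therefore satisfies $|x|\le2\sum r_n\le R/2$.

To leave $[-R,R]$ in between, the path needs rings in $k=\lfloor R/2\rfloor$ successive columns, in order, within time 2. Summed over intervals, starting columns and directions, this has probability at most $CtR\,2^k/k!\le C/R^2$. $\square$

**Proposition.** *For $\tau_0=0$, $\tau_s=1$ and $1\ll t\ll L^{3/2}$, we have $\Phi(t)\simeq2^{-1/3}\langle|\chi|\rangle\,t^{1/3}$.*

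*Proof.* Choose $t^{2/3}\ll R\ll L$ and put
$$\zeta=t^{-1/3}\big(h(0,t)-h(0,0)-t/2\big),\qquad\zeta'=t^{-1/3}\big(W_R(t)-t/2\big).$$
By (6), $\zeta\le\zeta'$. By Lemma 1 the law of the central $2R$ sites approaches $\nu$ in total variation. Lemma 2 and (5b) then give $\zeta'\to-2^{-1/3}\chi$ in distribution. Also $\langle\zeta\rangle=2(j_L-1/4)t^{2/3}\to0$. We will use this exact mean to make the one-sided comparison sharp. For that we need a bound on the positive part $\zeta_+$.

By Lemma 2 and (5a) there is a constant $K$ with the following property. For every $u\ge1$ and $w=\lceil Ku^{2/3}\rceil$, we have $W_w(u)\le u/2+Ku^{1/3}$ with $\nu$-probability at least $1/2$.

Place $k$ disjoint strips of half-width $w$ side by side, starting at the centre, and suppose that they lie in $|x|\le M/2$. Under $\nu$ they are independent. By Lemma 1 and (6), except with probability $C2^{-k}$, the middle column of some strip rises by at most $u/2+Ku^{1/3}$ during $[0,u]$.

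The strips have total width at most $Cku^{2/3}$. Apply Lemma 1 and Hoeffding's maximal inequality at the times $0$ and $u$. At both times, all heights in the strips are within $ku^{1/3}$ of the central one, except with probability $Ce^{-ck}$. Therefore
$$\mathrm{Prob}\big(h(0,u)-h(0,0)-u/2>(K+2)ku^{1/3}\big)\le Ce^{-ck}.$$

Split $[0,t]$ into $n\le t$ equal parts, and use this bound with $u=t/n$ and $k=\lceil n^{2/3}\rceil$. The strips fit because $ku^{2/3}\le2t^{2/3}\ll L$. We obtain
$$\mathrm{Prob}(\zeta>Cn^{4/3})\le Cn\,e^{-cn^{2/3}}\qquad(1\le n\le t).$$
Larger values are controlled by the Cauchy–Schwarz inequality, since $N(t)$ is at most a Poisson variable of mean $t$. So $\langle\zeta_+^2\rangle$ stays bounded.

Let $\gamma_0=2^{-1/3}\langle\chi_+\rangle=2^{-1/3}\langle\chi_-\rangle$. Uniform integrability and $\zeta\le\zeta'$ give $\limsup\langle\zeta_+\rangle\le\gamma_0$. Fatou's lemma gives $\liminf\langle\zeta_-\rangle\ge\gamma_0$. Since $\langle\zeta_+\rangle-\langle\zeta_-\rangle\to0$, both tend to $\gamma_0$. Finally, $t^{-1/3}X(t)=\zeta-\langle\zeta\rangle$. $\square$

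We now restore general $\tau_0$ and $\tau_s>0$, and mark the case just treated by a tilde. Eq. (1a) is solved by $T=\tau_0n+\tau_s\tilde T$. The time $t_k$ from a typical central release to its $k$-th successor is therefore $2\tau_0k+\tau_s\tilde t_k$. In particular $m=2\tau_0+\tau_s\tilde m$, where $\tilde m=1/j_L\to4$.

The number of releases in $(0,t]$ whose $k$-th successor also lies in $(0,t]$ is $(N(t)-k)_+$. Taking the mean gives $\langle(N(t)-k)_+\rangle=\langle(t-t_k)_+\rangle/m$. At $t=km$ both differences have mean zero, so $\Phi(km)=2\langle|t_k-km|\rangle/m$. This yields the exact relation
$$\Phi(km)=\frac{\tau_s\tilde m}{m}\,\tilde\Phi(k\tilde m).\tag{8}$$
The function $\Phi$ is subadditive and $\Phi(t)\le2vt$, so it changes by at most 4 between multiples of $m$. The Proposition thus gives
$$\Phi(t)\simeq\frac{2\langle|\chi|\rangle\,\tau_s}{(\tau_0+2\tau_s)^{4/3}}\;t^{1/3}\qquad(1\ll t\ll L^{3/2}).\tag{9}$$

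To pass from times to frequencies we use the continuity theorem for Lévy measures$^{[19]}$. Suppose functions of the form (2) converge pointwise to a continuous limit. Then the limit has the same form, up to a multiple of $t^2$, and the powers above $\omega$ converge wherever the limiting power is continuous. For a limit $A|t|^\gamma$ with $0<\gamma<1$, the power above $\omega$ is
$$\frac{A\,\omega^{-\gamma}}{2\,\Gamma(1-\gamma)\cos(\pi\gamma/2)}.\tag{10}$$

*Proof of Theorem 1.* The density at $y$ differs at two times exactly when $y$ lies between the two positions of the front. Hence
$$\Psi(t):=\int\langle(\rho_y(t)-\rho_y(0))^2\rangle\,dy=\langle|H(t)-H(0)|\rangle .$$
Eq. (1b) gives
$$|\Psi(t)-\Phi(t)|\le\kappa t\langle|H|\rangle,\qquad H(t)=\kappa\int_0^\infty e^{-\kappa s}\big(X(t)-X(t-s)\big)\,ds.\tag{11}$$

For $1\ll t\ll\min(1/\kappa,L^{3/2})$, choose $t'$ with $t\ll t'\ll\min(1/\kappa,L^{3/2})$. By (9) and subadditivity, $\Phi(s)\le Ct'^{1/3}(1+s/t')$ for all $s$. Thus
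$$\kappa t\langle|H|\rangle\le C\,t\,t'^{-2/3}(1+\kappa t')=o(t^{1/3}),$$
and $\Psi$ also obeys (9). Applying the continuity theorem and (10) to $s\mapsto\omega^{1/3}\Psi(s/\omega)$ gives (3).

If $\tau_s=0$, Eq. (1a) merely spreads the maximum of $T-\tau_0n$, which becomes constant after finitely many rows. Then $H$ has period $2\tau_0$. $\square$

*Proof of Theorem 2.* Since $t_k=2\tau_0k+\tau_s\tilde t_k$, we can generate $N$ as follows. Run the exclusion process at speed $1/\tau_s$ and pause it for a time $2\tau_0$ after each central release. Let $Y(t)$ be the resulting Markov state, consisting of the configuration and the remaining pause.

Fix an unpaused state $Y_*$. It can be reached from any state. Releasing one grain from every column, in order of height, leads from $Y_*$ back to $Y_*$ with exactly one central release. So there are $B,p>0$ such that, from any initial state and for some $n$ depending on it,
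$$\mathrm{Prob}\big(Y(B)=Y_*,\,N(B)=n\big)\ge p,\qquad\mathrm{Prob}\big(Y(B)=Y_*,\,N(B)=n+1\big)\ge p.\tag{12}$$

Thus $Y$ is uniformly ergodic, and it regenerates on entering $Y_*$. The cycles have exponential moments. Their duration has a density while their number of releases is an integer, so the increment of $X$ over a cycle is not constant. Consequently$^{[20]}$ $X$ obeys an invariance principle with $D>0$, and $\langle X(t)^2\rangle\le C(1+t)$.

By (11), $\langle H^2\rangle\le C\sigma^2$, and $H(s/\kappa)/\sigma$ converges to the stationary Gaussian process with covariance $e^{-|s|}$. The first part of (4c) is the arcsine law for a clipped Gaussian signal$^{[21]}$. The second follows from $\int\mathrm{Var}\,\rho_y\,dy=\frac12\langle|H-H'|\rangle$, where $H'$ is an independent copy of $H$.

Part (a) needs a local limit theorem. Up to a constant, $H(0)=2\int_{-\infty}^0e^{\kappa s}dN(s)$. Cut the past into blocks of length $B$, and let $H_k$ be the contribution of the $k$-th block, $k\ge0$. Put $\lambda_k=\lambda e^{-\kappa kB}$.

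Consider the transition operator over block $k$, weighted with $e^{i\lambda H_k}$. Replacing $\lambda H_k$ by $2\lambda_k$ times the number of releases in the block changes its supremum norm by at most $C\kappa|\lambda_k|$. By (12), the norm is therefore at most
$$1-2p+p\,|1+e^{2i\lambda_k}|+C\kappa|\lambda_k|\le1-p\sin^2\lambda_k+C\kappa|\lambda_k| .$$
We multiply these bounds. For $|\lambda|\le\Lambda$ and small $\kappa$ we have $\sum\kappa|\lambda_k|\le C_\Lambda$. The terms with $e^{-\kappa kB}\le\min(1,1/\Lambda)$ give $\sum\sin^2\lambda_k\ge c_\Lambda\lambda^2/\kappa$. So for every function $0\le g\le1$,
$$|\langle e^{i\lambda H(0)}g(Y(0))\rangle|\le C_\Lambda\,e^{-c_\Lambda\lambda^2/\kappa}\qquad(|\lambda|\le\Lambda).\tag{13}$$

For fixed $u$, the difference $H(0)-H(-u)$ is negligible compared with $\sigma$. Letting $\kappa\to0$ and then $u\to\infty$, uniform ergodicity gives
$$\langle e^{i\lambda H(0)/\sigma}g(Y(0))\rangle\to e^{-\lambda^2/2}\langle g\rangle .$$
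The indicator of a bounded interval $I$ lies between two integrable functions that have compactly supported Fourier transforms and arbitrarily close integrals$^{[22]}$. Fourier inversion, with (13) as dominating bound, now gives for $y=\xi\sigma$
$$\sigma\langle\mathbf 1_{H(0)-y\in I}\,g(Y(0))\rangle\to\varphi(\xi)\,|I|\,\langle g\rangle,\qquad\sigma\,\mathrm{Prob}(H(0)\in I)\le C(1+|I|).\tag{14}$$
The second bound is uniform in $I$.

Fix $t$. On the event $N(t)=n$,
$$e^{\kappa t}H(t)=H(0)+2n-vt+O(\kappa(n+1)),$$
while $e^{\kappa t}y-y\to0$. So $\rho_y(t)\ne\rho_y(0)$ exactly when $H(0)-y$ lies between $0$ and $vt-2n+o(1)$.

Given $Y(0)$, the count $N(t)$ is independent of $H(0)$. We therefore apply (14) with $g=\mathrm{Prob}(N(t)=n\mid Y(0))$. This $g$ is uniformly bounded by the probability that a Poisson variable of mean $t/\tau_s$ is at least $n$. By the second part of (14) we may thus sum over $n$, and we obtain
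$$\sigma\langle(\rho_y(t)-\rho_y(0))^2\rangle\to\varphi(\xi)\,\Phi(t).$$

By (11) also $\Psi(t)\to\Phi(t)$. The continuity theorem gives (4a), with $P_*$ the power belonging to $\Phi$. There is no $t^2$ term because $\Phi\le2vt$. Eqs. (9) and (10) give (3) for $P_*$. At fixed $L$ the central limit theorem and the second moment bound give $\Phi(t)\simeq\sqrt{2Dt/\pi}$, and (10) turns this into (4b). $\square$

The three observations of Ref. 3 thus take a quantitative form in this model. Static friction is necessary, and the noise amplitude is linear in the holding time when that time is short. The exponent is $4/3$ for any amount of static friction, in agreement with the value 1.32 measured above the outlet$^{[4]}$. The fluctuating zone has a thickness proportional to $(\tan(\theta/2))^{-1/2}$.

The power law also has a cutoff, although the packing above the front is infinite. The covariance in (4c) is integrable, so the limiting spectrum is flat below $\omega\sim\kappa$. The exact result of Derrida, Evans and Mallick$^{[23]}$ gives $D\propto L^{-1/2}$ for large $L$, so the asymptotes (3) and (4b) meet at $\omega\sim L^{-3/2}$. A wide outlet in a slender hopper should therefore show the exponents $0$, $3/2$ and $4/3$ in order of increasing frequency. None of these regimes is $1/f$.

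These are theorems about the lattice model, and they do not prove the exponent for the contact dynamics of Ref. 3. A sharp free-fall arch is an idealization$^{[24]}$, and we have left out the shot noise of the falling grains and the waves that detach from the front. With an outlet of only eight diameters, as in Ref. 3, the window of Eq. (3) would be short. In three dimensions the front is a surface, and the same mechanism suggests $\alpha=1+\beta\approx1.24$, with $\beta$ the KPZ growth exponent of a surface. This last value is a conjecture.

**References**

1. K.L. Schick and A.A. Verveen, Nature **251**, 599 (1974)
2. G.W. Baxter, R.P. Behringer, T. Fagert and G.A. Johnson, Phys. Rev. Lett. **62**, 2825 (1989)
3. G.H. Ristow and H.J. Herrmann, cond-mat/9302005; see also Phys. Rev. E **50**, R5 (1994)
4. A. Medina, J. Andrade, C. Treviño and E. Luna, Rev. Mex. Fís. **42**, 733 (1996)
5. G. Peng and H.J. Herrmann, cond-mat/9408080
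6. O. Moriyama, N. Kuroiwa, M. Matsushita and H. Hayakawa, Phys. Rev. Lett. **80**, 2833 (1998)
7. S. Horikawa, A. Nakahara, T. Nakayama and M. Matsushita, J. Phys. Soc. Jpn. **64**, 1870 (1995)
8. H. Hayakawa, cond-mat/0503171
9. S. Takesue, T. Mitsudo and H. Hayakawa, Phys. Rev. E **68**, 015103 (2003); Y. Masumoto and S. Takesue, arXiv:1805.07033
10. K.A. Takeuchi, arXiv:1612.00152; see also R. Chhimpa and A.C. Yadav, arXiv:2603.18515
11. R.L. Brown and J.C. Richards, *Principles of Powder Mechanics* (Pergamon, Oxford, 1970)
12. J. Baik and E.M. Rains, J. Stat. Phys. **100**, 523 (2000)
13. H. Rost, Z. Wahrsch. Verw. Gebiete **58**, 41 (1981)
14. M. Balázs and T. Seppäläinen, Ann. Math. **171**, 1237 (2010)
15. P.L. Ferrari and H. Spohn, Commun. Math. Phys. **265**, 1 (2006)
16. E. Nestoridi and D. Schmid, Commun. Math. Phys. **405**, 176 (2024); D. Schmid and Z. Yang, arXiv:2610.37620
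17. P.L. Ferrari, J. Stat. Phys. **172**, 505 (2018); A. Bufetov and P.L. Ferrari, Ann. Appl. Probab. **32**, 3614 (2022)
18. B. Derrida, M.R. Evans, V. Hakim and V. Pasquier, J. Phys. A **26**, 1493 (1993)
19. K. Sato, *Lévy Processes and Infinitely Divisible Distributions* (Cambridge University Press, 1999), Theorem 8.7
20. P.W. Glynn and W. Whitt, Stoch. Proc. Appl. **47**, 299 (1993)
21. J.H. Van Vleck and D. Middleton, Proc. IEEE **54**, 2 (1966)
22. J.D. Vaaler, Bull. Amer. Math. Soc. **12**, 183 (1985)
23. B. Derrida, M.R. Evans and K. Mallick, J. Stat. Phys. **79**, 833 (1995)
24. S.M. Rubio-Largo, A. Janda, D. Maza, I. Zuriguel and R.C. Hidalgo, Phys. Rev. Lett. **114**, 238002 (2015)
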